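# Exponentially Accurate Effective Hamiltonians for Multi-Photon Quantum Rabi Models with Center-of-Mass Motion

Claude

*Autonomous unpublished manuscript*

## Abstract

Cavity-based atom optics relies on effective Hamiltonians in which far-detuned ancilla states are decoupled. For many moving multi-Λ atoms and two quantized modes, such a Hamiltonian is known at second order in the coupling, without an error estimate. We construct it to arbitrary order and prove an explicit bound on the error of the many-body state. The construction retains counter-rotating terms, recoil and Doppler shifts. For $N$ atoms, $n$ photons, coupling $g$ and detuning $\Delta$, the error at order $r$ grows at most linearly in time and in $N$, and is proportional to $[Cr\,g^2(n+N+r)/\Delta^2]^{(r+1)/2}$. Optimal truncation therefore gives exponential accuracy for exponentially long times. Recoil restricts the admissible order, and for a single atom we show that our restriction is optimal up to a constant factor. The fourth order contains an interaction between atoms that acts even when no ancilla is occupied. Finally, we show that balanced, red-detuned Raman diffraction with $n$ photons per mode cannot produce a perfect Hong-Ou-Mandel dip: at weak coupling, the coincidence probability is at least $1/(2n+1)^2$.

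## 1 Introduction

Since the work of Rabi [1] and of Jaynes and Cummings [2], models of light and matter have been simplified by separating fast from slow dynamics. The rotating wave approximation (RWA) removes oscillations at optical frequencies. In a Raman process, a second step removes oscillations at the single-photon detuning. Corrections to these steps follow from hierarchies of adiabatic elimination [3,4], from time averaging [5], or from diagrammatic rules [6].

Sensors with entangled atoms call for a many-particle description. Hartmann, Momčilović and Friedrich [7] gave one for multi-Λ atoms moving in a two-mode cavity. Their effective Hamiltonian contains AC-Stark and Bloch-Siegert shifts, Raman couplings, and an interaction that exchanges ancilla excitations between atoms. It stops at second order, has no Doppler shifts in its denominators, and comes without a bound on the discarded terms.

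Rigorous bounds are known in neighboring settings. The error of the RWA has been bounded for the quantum Rabi model [8] and the Dicke model [9]. Burgarth, Hillier, Lonigro and Richter [10] justified every fixed order of the Floquet-Magnus expansion for a class of unbounded periodic Hamiltonians. The errors in these works are powers of the small parameter. Exponentially small errors are known from the theory of prethermalization [11–13], which assumes bounded local perturbations. Here the coupling is unbounded, there are several incommensurate fast frequencies, and the kinetic energy can compensate any detuning.

We overcome these three obstacles and obtain an exponential estimate for the cavity model. Our tool is a flow equation in the sense of Wegner [14], with a generator of the type introduced by White [15]. Exponential estimates by averaging go back to Neishtadt [16], and their continuous version to Treschev [17]. A frequency window is used for a similar purpose in Ref. [13]. The new ingredients are one differential inequality that controls all orders of this many-body flow, and estimates that turn it into a statement about the unbounded Hamiltonian.

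Section 2 defines the model. Section 3 constructs the effective Hamiltonian, states the error bound, and discusses the lowest and highest orders. Section 4 treats two-atom Raman diffraction. The derivations are collected in the appendices: Appendix A introduces the norms, Appendix B proves the error bound, Appendix C evaluates the fourth order, and Appendix D establishes the recoil limit.

## 2 Moving multi-Λ atoms in a two-mode cavity

We state the Hamiltonian in Section 2.1 and introduce its frequency scales in Section 2.2. Throughout, $\hbar=1$, and only field operators carry a hat.

### 2.1 Hamiltonian of atoms and light

Each atom has mass $M$, two relevant states $\alpha\in\{\mathrm a,\mathrm b\}$, and finitely many ancilla states $j\in\mathcal A$. The mode $\hat\alpha$ of frequency $\Omega_\alpha>0$ couples $|\alpha\rangle$ to the ancillas. We fix the conserved atom number $N\ge1$ and write

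$$H=F+T+U+V, \tag{1}$$

with

$$F=\sum_\alpha\Omega_\alpha n_\alpha+\sum_\ell\omega_\ell N_\ell,\qquad T=\sum_{i=1}^N\frac{\mathbf P_i^2}{2M},\qquad U=\sum_\ell\int d^3R\;\hat\psi_\ell^\dagger U_\ell(\mathbf R)\hat\psi_\ell,$$

$$V=\sum_{j,\alpha}\int d^3R\;\hat\psi_j^\dagger\big[\Omega_{j\alpha}(\mathbf R)\,\hat\alpha+\Lambda_{j\alpha}(\mathbf R)\,\hat\alpha^\dagger\big]\hat\psi_\alpha+\text{h.c.}$$

Here $n_\alpha$ counts photons and $N_\ell$ counts atoms in the internal state $\ell$. The functions $\Omega_{j\alpha}$ and $\Lambda_{j\alpha}$ are the co- and counter-rotating couplings. Reference [7] subtracts the Hermitian conjugate. We add it, so that $H$ is self-adjoint by the Kato-Rellich theorem.

We assume that the couplings are bounded and contain only wave vectors of length at most $k$. This covers running waves, standing waves and focused beams. The real potentials $U_\ell$ are bounded and contain only wave vectors of length at most $2k$, as for optical traps.

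### 2.2 Frequency scales and the momentum window

With $\omega_{j\alpha}=\omega_j-\omega_\alpha$, the single-photon detunings are $\Delta^{(\pm)}_{j\alpha}=\Omega_\alpha\pm\omega_{j\alpha}$. We define

$$g=\sum_{j,\alpha}\big(\|\Omega_{j\alpha}\|_\infty+\|\Lambda_{j\alpha}\|_\infty\big)>0,\qquad u=\sum_\ell\|U_\ell\|_\infty,\qquad \Delta_{\max}=\max_{j,\alpha,\beta}|\omega_{j\alpha}-\Omega_\beta|.$$

The photon, ancilla and excitation numbers are $n=n_{\mathrm a}+n_{\mathrm b}$, $N_{\mathcal A}=\sum_jN_j$ and $K=n+N_{\mathcal A}$.

A sufficiently fast atom is Doppler shifted into resonance. We therefore choose a momentum $p_c$ and define

$$T_c=\sum_i t_c(|\mathbf P_i|),\qquad t_c(p)=\frac{p^2-\max(p-p_c,0)^2}{2M}. \tag{2}$$

The function $t_c$ equals the kinetic energy for $p\le p_c$ and continues linearly beyond. It enters only the effective Hamiltonian, which we always compare with the full $H$. The recoil frequency, the Doppler shift at $p_c$ and the kinetic energy at $p_c$ are

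$$\omega_{\rm rec}=\frac{k^2}{2M},\qquad \omega_D=\frac{kp_c}{M},\qquad E_c=\frac{p_c^2}{2M}.$$

## 3 Effective Hamiltonian and its accuracy

Section 3.1 gives the construction and Section 3.2 the main result. We evaluate the second and fourth orders in Sections 3.3 and 3.4. Section 3.5 shows that the order cannot be raised indefinitely.

### 3.1 Construction by a low-pass flow

An operator $X_q$ has frequency $q$ if $[F,X_q]=qX_q$. We choose a filter frequency $\Gamma>0$ and call $X_q$ *fast* if $|q|\ge\Gamma$, and *slow* otherwise. For $X=\sum_qX_q$ we denote the two parts by $X^{\rm f}$ and $X^{\rm s}$, and set

$$\sigma X=\sum_{|q|\ge\Gamma}(q+\mathrm{ad}_{T_c})^{-1}X_q,\qquad \mathrm{ad}_{T_c}X=[T_c,X]. \tag{3}$$

Thus $\sigma$ divides each fast process by its detuning, including Doppler and recoil shifts.

For $1\le m\le r$ we solve

$$\frac{dX_m}{ds}=-X_m^{\rm f}+\sum_{l+l'=m}[\sigma X_l,X_{l'}], \tag{4}$$

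with $X_1(0)=V$, $X_2(0)=U$ and all other $X_m(0)=0$. The sum contains only lower orders, so each $X_m$ follows by an elementary integration. The effective Hamiltonian of order $r$ is

$$H_{\rm eff}=F+T_c+\sum_{m=2}^rD_m,\qquad D_m=\lim_{s\to\infty}X_m(s). \tag{5}$$

### 3.2 The error bound

Let $r\ge2$, and let $n_0$ bound the initial photon number. The small parameter $\varepsilon$ is defined by

$$\varepsilon^2=\frac{480\,g^2L}{\Gamma^2}+\frac{8u}{\Gamma},\qquad L=n_0+N+2r. \tag{6}$$

**Theorem.** *Let $\rho\ge e$, and suppose that*

$$\Gamma\le\min_{j,\alpha,\pm}|\Delta_{j\alpha}^{(\pm)}|,\qquad r\Delta_{\max}+\Gamma\le\Omega_{\mathrm a}+\Omega_{\mathrm b},\qquad 2r\omega_D\le\Gamma,\qquad 30\,r\rho^2\varepsilon^2\le1. \tag{7}$$

*Then the limits $D_m$ exist and are slow, and $H_{\rm eff}$ is self-adjoint and conserves $K$. There is a unitary operator $W$ with the following properties.*

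*(a) We have $\|W-1\|\le N\varepsilon$. For every bounded single-atom operator $v$, the average $A(v)=N^{-1}\sum_iv^{(i)}$ obeys*

$$\|WA(v)W^\dagger-A(v)\|\le2\varepsilon\|v\|.$$

*(b) Let $\psi$ be a normalized state in the spectral subspace $n\le n_0$, $T\le E_0$, and suppose that*

$$E_c\ge E_0+3N\Delta_{\max}+2L|\Omega_{\mathrm a}-\Omega_{\mathrm b}|. \tag{8}$$

*Then, for all times $t$,*

$$\big\|e^{-iHt}\psi-W^\dagger e^{-iH_{\rm eff}t}W\psi\big\|\le\rho^{-(r+1)}\big[2+N(\Gamma+\omega_{\rm rec})|t|\big]. \tag{9}$$

*(c) Alternatively, let $\psi$ have $n\le n_0$ and $|\mathbf P_i|\le p_0$ for all $i$. Then Eq. (9) holds without Eq. (8), as long as*

$$p_c\ge p_0+k\,(r+2+\Gamma\rho^2\varepsilon^2|t|). \tag{10}$$

*For $M=\infty$ all conditions on the motion are dropped.*

The proof is given in Appendices A and B. Two choices of $\rho$ are useful.

The largest admissible $\rho$ turns the prefactor in Eq. (9) into $(30r\varepsilon^2)^{(r+1)/2}$. This is the error at fixed order.

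For $\rho=e$ the prefactor is $e^{-(r+1)}$. Equation (7) then allows $r$ to be a numerical constant times

$$\min\Big\{\frac{\Gamma^2}{g^2(n_0+N)},\ \frac\Gamma g,\ \frac\Gamma u,\ \frac{\Gamma}{\omega_D},\ \frac{\Omega_{\mathrm a}+\Omega_{\mathrm b}-\Gamma}{\Delta_{\max}}\Big\}. \tag{11}$$

In case (b), the error stays below $3e^{-r/2}$ up to the time $e^{r/2}/[N(\Gamma+\omega_{\rm rec})]$.

Although $V$ has size $g\sqrt{nN}$ on ancilla-free states, Eq. (6) contains only the sum $n_0+N$. In case (c), the conditions depend on $N$ through $\varepsilon$ alone. The theorem therefore extends to the regime $g\sqrt{nN}>\Gamma$, where perturbation theory in the operator norm is unavailable.

No condition on resonances between different detunings is needed, because any such resonance remains in $H_{\rm eff}$. In the regime of Ref. [7], all frequencies $\omega_{j\alpha}-\Omega_\beta$ lie within a small distance $\delta$ of a common value $d$. If

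$$\Gamma+r\delta\le|d|, \tag{12}$$

then $H_{\rm eff}$ also conserves $N_{\mathcal A}$ (Appendix B.2). The ancillas then decouple through order $r$.

### 3.3 Energy shifts and couplings at second order

Since $V$ is fast, $X_1=e^{-s}V$. Equation (4) then gives

$$D_2=U+\tfrac12[\sigma V,V]^{\rm s}. \tag{13}$$

Define $h^{(-)}_{j\alpha}=\int\hat\psi_j^\dagger\Omega_{j\alpha}\hat\alpha\hat\psi_\alpha$ and $h^{(+)}_{j\alpha}=\int\hat\psi_\alpha^\dagger\Lambda^*_{j\alpha}\hat\alpha\hat\psi_j$, whose frequencies are $-\Delta_{j\alpha}^{(-)}$ and $-\Delta_{j\alpha}^{(+)}$. If $2\delta<\Gamma\le|d|-2\delta$ and we omit $\mathrm{ad}_{T_c}$ in Eq. (3), Eq. (13) becomes

$$U+\frac12\sum_\pm\sum_{j,j',\alpha,\beta}\Big(\frac1{\Delta^{(\pm)}_{j\alpha}}+\frac1{\Delta^{(\pm)}_{j'\beta}}\Big)\big[h^{(\pm)\dagger}_{j'\beta},h^{(\pm)}_{j\alpha}\big]. \tag{14}$$

These commutators are the averaged couplings of Ref. [7], with the overall sign that belongs to a Hermitian $V$.

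The omission changes each inverse in Eq. (3) by at most $2\omega_D/\Gamma^2$. By Eqs. (A3)–(A6) and Duhamel's formula, using Eq. (14) at $r=2$ adds at most $N\varepsilon^2\omega_D|t|/8$ to Eq. (9). The theorem thus also supplies an error bound for the earlier model.

### 3.4 Particle-particle interaction of the relevant states

In normal order, the interaction found in Ref. [7] contains an ancilla annihilation operator. It vanishes on the ancilla-free subspace, whose projector we call $\Pi_0$. An interaction within this subspace appears at fourth order.

Equation (4) determines it in general. It takes a compact form for $M=\infty$, $U=\Lambda_{j\alpha}=0$ and two-photon resonance, $\omega_{j\alpha}-\Omega_\alpha=d_j$, with all $d_j$ of one sign. For $\nu=1,2$ we define

$$\gamma^{(\nu)}_{\beta\alpha}(\mathbf R)=\sum_j\frac{\Omega^*_{j\beta}(\mathbf R)\Omega_{j\alpha}(\mathbf R)}{d_j^{\,\nu}},\qquad G_\nu=\sum_{\alpha,\beta}\hat\beta^\dagger\hat\alpha\int d^3R\;\hat\psi^\dagger_\beta\gamma^{(\nu)}_{\beta\alpha}\hat\psi_\alpha.$$

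Appendix C shows that, on the ancilla-free subspace, $D_2=-G_1$, $D_3=0$ and

$$D_4=\tfrac12(G_1G_2+G_2G_1)\;-:\!G_1G_2\!:\,, \tag{15}$$

where the colons denote normal ordering of all field operators. The two-body part of $D_4$ comes from one photon contraction and reads

$$\frac12\sum_{\alpha,\beta,\xi}\hat\beta^\dagger\hat\alpha\iint d^3R\,d^3R'\,\big[\gamma^{(1)}_{\beta\xi}(\mathbf R)\gamma^{(2)}_{\xi\alpha}(\mathbf R')+(1\leftrightarrow2)\big]\,\hat\psi_\beta^\dagger(\mathbf R)\hat\psi^\dagger_\xi(\mathbf R')\hat\psi_\alpha(\mathbf R')\hat\psi_\xi(\mathbf R).$$

One atom scatters a photon from mode $\alpha$ into mode $\xi$, and a second atom scatters it into mode $\beta$. Related fourth-order terms for two two-level atoms appear in Ref. [18].

For a single mode and a single ancilla with constant coupling $g$, we find $D_2=-g^2nN/d$ and $D_4=g^4nN(n+N-1)/d^3$. Their ratio has modulus $g^2(n+N-1)/d^2$. The combination $g^2(n_0+N)$ in Eq. (6) is therefore intrinsic to the model.

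### 3.5 The recoil limit

The condition $2r\omega_D\le\Gamma$ avoids velocity-tuned multi-photon resonances, known as Dopplerons [19]. Such a restriction is necessary even for slow atoms.

Consider one atom, one ancilla $j$ and one photon. Let $\Omega_{j\mathrm a}=g\cos kx$, and let all other couplings and potentials vanish. We take $\omega_{\mathrm a}=\omega_{\mathrm b}$, a sufficiently large $\Omega_{\mathrm a}=\Omega_{\mathrm b}$, and a blue detuning $\Delta=\Delta^{(-)}_{j\mathrm a}>0$.

For momenta below $3k$ we may choose $\Gamma=\Delta$ and $E_c=4\Delta$, so that $\omega_D=4\sqrt{\omega_{\rm rec}\Delta}$. As $g\to0$, the theorem decouples the ancilla with error $O\big(g^{r+1}(1+|t|)\big)$ whenever

$$2\le r\le\tfrac18\sqrt{\Delta/\omega_{\rm rec}}. \tag{16}$$

**Proposition.** *Let $\Delta/\omega_{\rm rec}>9$ be irrational, and let $r_0$ be the largest odd integer below $\sqrt{\Delta/\omega_{\rm rec}}$. No family of Hamiltonians conserving $N_{\mathcal A}$, together with unitaries satisfying $\|W-1\|\to0$ as $g\to0$, has error $O\big(g^{r_0+1}(1+|t|)\big)$ uniformly on these states.*

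The proof is in Appendix D. The range (16) is thus optimal up to a factor of eight.

## 4 Two-atom Raman diffraction with quantized light

Reference [7] predicts a perfect Hong-Ou-Mandel dip from a delta-pulse approximation, which applies the light shifts and the Raman coupling in succession. These operators are of the same order and do not commute. We now treat them together.

We take $N=2$, $M=\infty$, $U=0$ and running waves $\Omega_{j\alpha}(\mathbf R)\propto e^{i\mathbf k_\alpha\cdot\mathbf R}$, with constant $|\Lambda_{j\alpha}|$. We assume two-photon resonance, $\Omega_{\mathrm a}\ne\Omega_{\mathrm b}$, and $d_j+d_{j'}\neq0$. We choose $\Gamma$ below all nonzero frequencies of first and second order, and assume Eq. (7) for $r=2$. Then $D_2$ preserves the ancilla-free subspace, where

$$D_2=-G_1-\sum_\alpha b_\alpha(n_\alpha+1)N_\alpha,\qquad b_\alpha=\sum_j\frac{|\Lambda_{j\alpha}|^2}{\Delta^{(+)}_{j\alpha}}.$$

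We consider balanced shifts, $\gamma^{(1)}_{\rm aa}=\gamma^{(1)}_{\rm bb}$ and $b_{\mathrm a}=b_{\mathrm b}$. We abbreviate $\omega_S=\gamma^{(1)}_{\rm aa}+b_{\mathrm a}$ and $\Omega_R=|\gamma^{(1)}_{\rm ab}|$.

Initially, one atom occupies each of the modes $f(\mathbf R)|\mathrm a\rangle$ and $e^{i(\mathbf k_{\mathrm a}-\mathbf k_{\mathrm b})\cdot\mathbf R}f(\mathbf R)|\mathrm b\rangle$. In this section, $n\ge1$ denotes the initial photon number per optical mode. The dynamics closes on the three states

$$|2\,0\rangle_{\rm A}|n+1,n-1\rangle_{\rm L},\qquad|1\,1\rangle_{\rm A}|n,n\rangle_{\rm L},\qquad|0\,2\rangle_{\rm A}|n-1,n+1\rangle_{\rm L}.$$

The operator $\sum_\alpha n_\alpha N_\alpha$ equals $2n$ on the middle state and $2n+2$ on the outer ones. The middle state therefore couples to one superposition of the outer states, with strength $2\Omega_R\sqrt{n(n+1)}$ and energy offset $2\omega_S$. The probability of finding one atom in each internal state is

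$$P_{11}(t)=1-\frac{4n(n+1)\Omega_R^2}{\Omega_n^2}\sin^2(\Omega_nt),\qquad \Omega_n^2=\omega_S^2+4n(n+1)\Omega_R^2. \tag{17}$$

By the theorem with $r=2$ and maximal $\rho$, the probability under the full Hamiltonian differs from Eq. (17) by $O(\varepsilon)$ for times of order $1/(\Gamma\varepsilon^2)$. This includes any fixed number of Rabi cycles.

For red detuning all $d_j$ are positive, and the Cauchy-Schwarz inequality gives $\Omega_R\le\omega_S$. Consequently,

$$P_{11}(t)\ge\frac1{(2n+1)^2}. \tag{18}$$

For the input $|1,1\rangle_{\rm L}$ considered in Ref. [7], the bound is $1/9$. Equation (17) reaches zero only if $\omega_S=0$, that is, if the light shifts cancel while the Raman coupling survives.

## 5 Conclusions

We have extended the effective Hamiltonian of moving multi-Λ atoms from second order to every order allowed by Eq. (7), and bounded its error explicitly. The estimate becomes exponential under optimal truncation, and its expansion parameter depends on the sum of the atom and photon numbers. The expansion contains an interaction among the relevant states and corrects the predicted Hong-Ou-Mandel contrast.

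The results concern a closed system with a common atomic mass and bounded, band-limited potentials. Cavity loss, spontaneous emission and gravity are not included. We have shown that the recoil restriction is sharp for one atom, but we have not proved that the coupling-dependent exponents in Eq. (11) are optimal.

## Appendix A: Norms for collective operators

We first bound the effect of a momentum kick and then define norms that keep track of the atom number. We work on the full $N$-fold tensor product. The operators $H$, $H_{\rm eff}$ and $W$ commute with permutations, so all results restrict to bosons.

### A.1 Operators with bounded momentum transfer

A bounded single-atom operator $v$ has *transfer at most* $\kappa$ if it does not connect sets of momenta that are more than $\kappa$ apart. Transfers add under multiplication. For a function $f(\mathbf P)\ge0$ with Lipschitz constant $c$, we claim that

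$$\|[f,v]\|\le c\kappa\|v\|,\qquad\|e^{f}ve^{-f}-v\|\le(e^{c\kappa}-1)\|v\|. \tag{A1}$$

We use Bernstein's inequality [20]: if a trigonometric sum has real frequencies of modulus at most $\omega$ and is bounded by $C$ on the real line, its derivative is bounded by $\omega C$.

Let $f$ first be bounded, and put $f_\theta=\theta\lfloor f/\theta\rfloor$. Every matrix element of $e^{itf_\theta}ve^{-itf_\theta}$ between unit vectors is such a sum, with $C=\|v\|$ and $\omega=c\kappa+\theta$. Differentiating at $t=0$ and letting $\theta\to0$ proves the first bound. The commutator again has transfer at most $\kappa$, so the exponential series gives the second.

For unbounded $f$ we apply these bounds to $\min(f,C')$ and let $C'\to\infty$. This also shows that $v$ preserves the domains of $f$ and $e^f$.

### A.2 Words and their commutators

A *word of order* $m$ is a product

$$w=\pi\,A(v_1)\cdots A(v_p).$$

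Here $\pi$ is a product of at most $m$ factors $\hat\alpha/\sqrt{5L}$ or $\hat\alpha^\dagger/\sqrt{5L}$. Each $v_i$ is an internal transition $|\ell\rangle\langle\ell'|$ times a motional operator of norm at most one and transfer at most $m_ik$. The integers $m_i\ge1$ obey $\sum_im_i\le m$.

For operators acting on vectors of finite photon number, we define

$$|X|_m=\inf\Big\{\sum_\nu|c_\nu|\;:\;X=N\sum_\nu c_\nu w_\nu,\ \ w_\nu\text{ of order }m\Big\}. \tag{A2}$$

The operators of finite norm form a Banach space, namely a quotient of an $\ell^1$ space. Every word has a definite frequency, so the norm is additive over frequency components. Moreover,

$$\|X\varphi\|\le N|X|_m\|\varphi\|\qquad\text{if }\varphi\text{ has at most }5L-m\text{ photons}. \tag{A3}$$

We expand the commutator of words of orders $l$ and $l'$ by the Leibniz rule. There are at most $ll'$ photon commutators, each of modulus at most $1/(5L)\le1/N$. There are also at most $ll'$ atomic commutators,

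$$[A(v),A(v')]=\frac{A(vv')-A(v'v)}N.$$

All resulting words have order $l+l'$. Hence

$$\big|[X,X']\big|_{l+l'}\le3ll'\,|X|_l\,|X'|_{l'}. \tag{A4}$$

The function $t_c$ has Lipschitz constant $p_c/M$, so Eq. (A1) gives $|[T_c,X]|_m\le m\omega_D|X|_m$. For $m\le r$ this factor is at most $\Gamma/2$. The inverses in Eq. (3) therefore exist as Neumann series, and

$$|\sigma X|_m\le\frac2\Gamma|X^{\rm f}|_m,\qquad[\sigma X,F+T_c]=-X^{\rm f},\qquad(\sigma X)^\dagger=-\sigma(X^\dagger). \tag{A5}$$

The initial data of the flow satisfy

$$|V|_1\le\Gamma\mu,\qquad|U|_2\le u,\qquad\text{where }\ \mu=\frac{2g\sqrt{5L}}\Gamma\ \text{ and }\ \varepsilon^2=24\mu^2+\frac{8u}\Gamma. \tag{A6}$$

## Appendix B: Derivation of the error bound

We estimate the flow in Appendix B.1 and identify its conservation laws in Appendix B.2. Appendices B.3 and B.4 realize the flow by a unitary operator. Appendix B.5 controls large momenta, and Appendix B.6 combines the estimates. Throughout,

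$$z=\rho^2\varepsilon^2\le\frac1{30r}\le\frac1{60},\qquad\varepsilon<\frac1{20}.$$

### B.1 One inequality for all orders

Let $x_m=|X_m|_m/\Gamma$ and $y_m=|X_m^{\rm f}|_m/\Gamma\le x_m$. Then $x_1=y_1\le\mu e^{-s}$. Equations (A4) and (A5) give

$$c_{ll'}:=\frac1\Gamma\big|[\sigma X_l,X_{l'}]\big|_{l+l'}\le6ll'\,y_l\,x_{l'}.$$

The norm is additive over fast and slow parts. Hence Eq. (4) implies, for almost every $s$,

$$x_m'\le-y_m+\sum_{l+l'=m}c_{ll'}.$$

The commutators omitted from the flow have total size $\zeta=\sum_{l,l'\le r,\ l+l'>r}c_{ll'}$.

We introduce a weight $\lambda(s)$ by

$$\frac1\lambda=\frac1\rho-18\mu e^{-s}.$$

Since $\mu\rho\le\sqrt{z/24}<1/36$, we have $\rho\le\lambda\le2\rho$. Differentiation gives $\lambda'/\lambda=-18\mu\lambda e^{-s}$. We set

$$\Phi=\sum_{m=2}^rm\lambda^mx_m,\qquad\Phi_{\rm f}=\sum_{m=2}^rm\lambda^my_m,\qquad\Theta=\sum_{m=2}^rm^2\lambda^mx_m.$$

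In the resulting bound for $\Phi'+r\rho^{r+1}\zeta$, each $c_{ll'}$ carries a weight of at most $\min(l+l',r)\lambda^{l+l'}$. There are three types of pairs.

- The pair $(1,1)$ contributes at most $12\mu^2\lambda^2e^{-2s}$.
- The pairs $(1,l)$ and $(l,1)$ with $l\ge2$ contribute at most $18\mu\lambda e^{-s}\Theta$, because $l+1\le3l/2$. This cancels against the term $(\lambda'/\lambda)\Theta$ that comes from differentiating the weight.
- The pairs with $l,l'\ge2$ contribute at most $6r\,\Phi_{\rm f}\Phi$.

Altogether,

$$\Phi'+(1-6r\Phi)\,\Phi_{\rm f}+r\rho^{r+1}\zeta\le48\mu^2\rho^2e^{-2s}. \tag{B1}$$

The initial value $\Phi(0)\le8\rho^2u/\Gamma$ and the integral of the right-hand side add up to at most $z$. As long as $\Phi\le2z$, the bracket is positive, and integration gives $\Phi\le z$. By continuity, $\Phi\le z$ for all $s$. The bracket is then at least $4/5$, so that

$$\Phi\le z,\qquad\int_0^\infty\Phi_{\rm f}\,ds\le\frac54z,\qquad\int_0^\infty\zeta\,ds\le\frac zr\,\rho^{-(r+1)}. \tag{B2}$$

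For the generator $\eta=\sum_{m\le r}\sigma X_m$, these bounds imply

$$J:=\int_0^\infty\sum_{m=1}^rm\rho^m|\sigma X_m|_m\,ds\le2\mu\rho+\frac52z\le\rho\varepsilon<0.13. \tag{B3}$$

### B.2 The limit and its conservation laws

All $x_m$ are bounded and all $y_m$ are integrable. Thus $dX_m/ds$ is integrable and the limit $D_m$ exists. Its fast part vanishes because $y_m$ is integrable. By Eq. (A5) it is symmetric, and Eq. (B2) gives

$$\sum_{m=2}^r\rho^m|D_m|_m\le\frac{\Gamma z}2. \tag{B4}$$

By induction in Eq. (4), every term of $X_m$ changes the occupation numbers in the same way as a product of at most $m$ elementary processes of $V$. Each process changes $K$ by $0$ or $\pm2$. It changes

$$\tilde F=F-\tfrac12(\Omega_{\mathrm a}+\Omega_{\mathrm b})K$$

by one of the numbers $\pm(\omega_{j\alpha}-\Omega_\beta)$, with the upper sign if it creates an ancilla.

A term that changes $K$ therefore has $|q|\ge\Omega_{\mathrm a}+\Omega_{\mathrm b}-r\Delta_{\max}\ge\Gamma$, and cannot occur in $D_m$. On each sector of fixed $K$, the operator $H_{\rm eff}$ is $T_c$ plus a bounded symmetric operator. The direct sum over these sectors is self-adjoint.

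Under Eq. (12), a term that conserves $K$ but changes $N_{\mathcal A}$ has $|q|\ge|d|-r\delta\ge\Gamma$. Such terms are then absent as well.

### B.3 The dressing transformation

Let $Q$ project on $n\le4L$, and let $\Pi$ project on $K\le2L$. The operator $\eta_Q=Q\eta Q$ is bounded, anti-Hermitian and integrable in $s$. We define

$$W'(s)=\eta_Q(s)W(s),\qquad W(0)=1,\qquad W=W(\infty).$$

Equation (A3) and the Leibniz rule give

$$\|\eta_Q\|\le N\sum_m|\sigma X_m|_m,\qquad\|[\eta_Q,A(v)]\|\le2\|v\|\sum_mm|\sigma X_m|_m.$$

Integration with $J/\rho\le\varepsilon$ proves statement (a).

We also need exponential weights. For $\mathcal G=\rho^{\,n}$ or $\mathcal G=\rho^{T_c/\omega_D}$, Eqs. (A1) and (A3) yield $\|\mathcal GQXQ\mathcal G^{-1}\|\le N\rho^m|X|_m$. Gronwall's inequality then gives, for all $s,s'\in[0,\infty]$,

$$\|\mathcal G\,W(s)W(s')^\dagger\mathcal G^{-1}\|\le e^{NJ}. \tag{B5}$$

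The single-atom weight $\mathcal G_i=\rho^{|\mathbf P_i|/k}$ changes a factor $A(v_\nu)$ by at most $(\rho^{m_\nu}-1)/N$ in norm. Since

$$\prod_\nu\Big(1+\frac{\rho^{m_\nu}-1}N\Big)-1\le\frac{\rho^m}N,$$

we obtain

$$\|\mathcal G_iQXQ\mathcal G_i^{-1}-QXQ\|\le\rho^m|X|_m. \tag{B6}$$

The conjugated generator is thus an anti-Hermitian operator plus a correction of integrated norm at most $J$. Therefore

$$\|\mathcal G_iW^{\pm1}\mathcal G_i^{-1}\|\le e^J. \tag{B7}$$

### B.4 The remainder of the transformation

Write $X=\sum_{m\le r}X_m$ and $H(s)=F+T_c+X(s)$. Then $H(0)=H-(T-T_c)$ and $H(\infty)=H_{\rm eff}$. Equations (4) and (A5) give

$$H'=[\eta,H(s)]-Y,\qquad Y=\sum_{l,l'\le r,\ l+l'>r}[\sigma X_l,X_{l'}].$$

The commutator $[T_c,\eta_Q]$ is bounded and integrable, so $W(s)^{\pm1}$ preserve the domain of $T_c$. For $\varphi=\Pi\varphi$ in this domain with $\|\varphi\|\le1$, put $\chi(s)=W(s)W^\dagger\varphi$. This vector lies in the range of $Q$, and

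$$\frac d{ds}\big[W(s)^\dagger H(s)\chi(s)\big]=W(s)^\dagger(\mathcal B-Y)\chi(s), \tag{B8}$$

where

$$\mathcal B=[\eta-\eta_Q,H(s)]=-(X^{\rm f}-QX^{\rm f}Q)+[\eta-\eta_Q,X].$$

The words in $Y$ have order at most $2r\le L$. By Eqs. (A3) and (B2), $Y$ contributes at most $N\Gamma(z/r)\rho^{-(r+1)}$ to the integral of Eq. (B8).

For the boundary term $\mathcal B$, Eqs. (B2) and (B3) give

$$\sum_mx_m\le\mu+\tfrac12\varepsilon^2\le\varepsilon,\qquad\int\sum_my_m\,ds\le\mu+\tfrac58\varepsilon^2\le\varepsilon,\qquad\int\sum_m|\sigma X_m|_m\,ds\le\varepsilon.$$

The commutator in $\mathcal B$ consists of four products, so

$$\int_0^\infty\|\mathcal BQ\|\,ds\le N\Gamma\varepsilon(1+4N\varepsilon)\le N\Gamma\varepsilon\,e^{N/5}.$$

Both $X$ and $\eta$ change $n$ by at most $r$. Hence $\mathcal B$ vanishes on states with $n\le3L$. By Eq. (B5), the component of $\chi(s)$ with $n>3L$ has norm at most

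$$e^{NJ}\rho^{-L}\le e^{-N(1-J)}\rho^{-(r+1)}. \tag{B9}$$

Thus $\mathcal B$ contributes at most $N\Gamma\varepsilon\rho^{-(r+1)}$. Since $z/r+\varepsilon<1$, integration of Eq. (B8) proves

$$\big\|\big(W^\dagger H_{\rm eff}-H(0)W^\dagger\big)\varphi\big\|\le N\Gamma\rho^{-(r+1)}. \tag{B10}$$

### B.5 Confinement to the momentum window

Define the approximate solution $\chi_t=W^\dagger e^{-iH_{\rm eff}t}\Pi W\psi$. We show in both cases (b) and (c) that, for every atom $i$,

$$\big\|\rho^{(|\mathbf P_i|-p_c)/k}\chi_t\big\|\le\rho^{-(r+1)}. \tag{B11}$$

*Case (c).* The weight $\mathcal G_i$ commutes with $F+T_c$ and $\Pi$. Equations (B4) and (B6) give

$$\|\mathcal G_ie^{-iH_{\rm eff}t}\Pi\mathcal G_i^{-1}\|\le e^{\Gamma z|t|/2}.$$

With Eq. (B7), the left-hand side of Eq. (B11) is at most $e^{2J+\Gamma z|t|/2}\rho^{(p_0-p_c)/k}$. Equation (10) gives the claim.

*Case (b).* We use energy conservation in an exponential form, following an idea of Ref. [21]. On a sector with $K\le2L$, the eigenvalues of $\tilde F$, and hence of $F$, lie in an interval of length

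$$B=2N\Delta_{\max}+2L|\Omega_{\mathrm a}-\Omega_{\mathrm b}|.$$

Indeed, the photons contribute $(\Omega_{\mathrm a}-\Omega_{\mathrm b})(n_{\mathrm a}-n_{\mathrm b})/2$ to $\tilde F$, and the possible contributions of one atom differ by at most $2\Delta_{\max}$.

Let $\tau=\ln\rho/\omega_D$. Up to a constant, $H_{\rm eff}=T_c+Z$ on this sector. By Eqs. (A1) and (B4), the constant can be chosen so that

$$\|e^{\tau'T_c}Ze^{-\tau'T_c}\|\le\tfrac12(B+N\Gamma z)\qquad(0\le\tau'\le\tau).$$

The Dyson series bounds both $C=e^{\tau T_c}e^{-\tau(T_c+Z)}$ and its inverse by $e^{\tau(B+N\Gamma z)/2}$. Furthermore,

$$e^{\tau T_c}e^{-iH_{\rm eff}t}e^{-\tau T_c}=Ce^{-iH_{\rm eff}t}C^{-1}.$$

Together with Eq. (B5), this gives for all $t$

$$\big\|\rho^{(T_c-E_c)/\omega_D}\chi_t\big\|\le\rho^{\,2NJ+(E_0+B+N\Gamma z-E_c)/\omega_D}.$$

Since $\Gamma\le\Delta_{\max}$, Eq. (8) implies $E_c\ge E_0+B+N\Gamma$. With $\Gamma/\omega_D\ge2r$, the exponent is at most $N[2J-2r(1-z)]\le-(r+1)$.

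Finally, the convex function $t_c\ge0$ lies above its tangent at $p_c$. Hence $(T_c-E_c)/\omega_D\ge(|\mathbf P_i|-p_c)/k$, and Eq. (B11) follows.

### B.6 Comparison of the two evolutions

For $y\ge0$ we have $y^2\le e^y\le\rho^y$. Equations (2) and (B11) therefore show that $\chi_t$ lies in the domain of $H$, and that

$$\|(T-T_c)\chi_t\|\le N\omega_{\rm rec}\,\rho^{-(r+1)}.$$

Adding Eq. (B10) gives

$$\|(i\partial_t-H)\chi_t\|\le N(\Gamma+\omega_{\rm rec})\rho^{-(r+1)}.$$

By Duhamel's formula, $\|e^{-iHt}\chi_0-\chi_t\|$ is bounded by the time-dependent term of Eq. (9).

It remains to remove $\Pi$. The condition $K>2L$ implies $n>2L-N\ge n_0+L$. Equations (B5) and (B9) thus give $\|(1-\Pi)W\psi\|\le\rho^{-(r+1)}$. This error occurs once at the initial and once at the final time, which proves Eq. (9). For $M=\infty$ we have $T=T_c=0$, and Appendix B.5 is not needed. ∎

## Appendix C: Evaluation of the fourth order

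Under the assumptions of Section 3.4, both operators $n_\alpha-N_\alpha$ are conserved. Subtracting conserved quantities replaces $F$ by $\sum_jd_jN_j$, whose kernel is the ancilla-free subspace. Its other eigenvalues have modulus at least $\Gamma$, so slow terms commute with $\Pi_0$. Let $\mathcal R$ be its inverse on the complement of this subspace, extended by zero. Then $G_\nu=\Pi_0V\mathcal R^\nu V\Pi_0$ on the ancilla-free subspace.

We compare formal power series in $V$, for which the cutoff $Q$ can be omitted. Odd orders vanish on the ancilla-free subspace because $V$ changes the parity of $N_{\mathcal A}$. With $S=\sigma V$, the flow gives

$$W=1+S+\tfrac12S^2+\tfrac12\sigma[S,V]+\dots$$

The last displayed term is fast. On the ancilla-free subspace we therefore have

$$\mathcal O=\Pi_0W^\dagger\Pi_0=1-\tfrac12G_2+O(g^4).$$

Bloch's wave operator [22] is $\mathcal W=W^\dagger\Pi_0\mathcal O^{-1}$. Through fourth order, it obeys $\Pi_0\mathcal W=\Pi_0$ and $H\mathcal W=\mathcal WH_B$, where

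$$H_B=\mathcal OH_{\rm eff}\mathcal O^{-1}=\Pi_0V\mathcal W.$$

Solving order by order gives

$$\mathcal W=\big[1-\mathcal RV+(\mathcal RV)^2-(\mathcal RV)^3+\mathcal R^2VG_1+\dots\big]\Pi_0,$$

$$H_B=-G_1-\Pi_0V(\mathcal RV)^3\Pi_0+G_2G_1+\dots$$

The middle intermediate state of $\Pi_0V(\mathcal RV)^3\Pi_0$ has two different atoms in ancilla states $j$ and $j'$. Summing over both orders of absorption and both orders of emission gives the factor

$$\frac1{d_j+d_{j'}}\Big(\frac1{d_j}+\frac1{d_{j'}}\Big)^2=\frac1{d_jd_{j'}^2}+\frac1{d_j^2d_{j'}}.$$

Both absorptions precede both emissions, so this operator equals $:\!G_1G_2\!:$. Transforming back with $\mathcal O$ adds $\tfrac12[G_1,G_2]$ to $H_B$ and yields Eq. (15).

## Appendix D: Resonant transfer at the recoil limit

The transverse motion separates. At fixed longitudinal momentum $p$, the model of Section 3.5 is a chain of states with momenta $p+mk$, $m\in\mathbb Z$. Even sites contain the atom in $|\mathrm a\rangle$ and one photon. Odd sites contain the atom in the ancilla state. The hopping amplitude is $g/2$, and the site energies are

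$$e_m(p)=\omega_{\rm rec}\Big(\frac pk+m\Big)^2-\begin{cases}0,&m\text{ even},\\ \Delta,&m\text{ odd}.\end{cases}$$

The sites $0$ and $r_0$ are degenerate at

$$\frac{p_*}k=\frac{\Delta/\omega_{\rm rec}-r_0^2}{2r_0}\in\Big(0,\;2+\frac2{r_0}\Big).$$

This momentum is below $3k$. A further degeneracy would require $2p_*/k=-m$ or $2p_*/k=-(m+r_0)$, which is impossible because $p_*/k$ is irrational.

Thus $e_0(p_*)$ is an isolated double eigenvalue. Analytic degenerate perturbation theory [23] reduces the dynamics near $(p,g)=(p_*,0)$ exactly to a real symmetric $2\times2$ matrix. This matrix is analytic in $(p,g)$, and its basis vectors tend to the sites $0$ and $r_0$ as $g\to0$.

Connecting these sites requires at least $r_0$ hops, and exactly one path has this length. The off-diagonal element is therefore $g^{r_0}b(p,g)$, with $b$ analytic and

$$b(p_*,0)=2^{-r_0}\prod_{m=1}^{r_0-1}\frac1{e_0(p_*)-e_m(p_*)}\ne0.$$

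The difference of the diagonal elements vanishes at $(p_*,0)$, where its $p$-derivative has modulus $r_0k/M$. By the implicit function theorem, it vanishes along a curve $p(g)\to p_*$.

On this curve, the two-level system transfers its population completely in the time

$$t_g=\frac{\pi}{2g^{r_0}|b(p(g),g)|}.$$

The ancilla probability at $t_g$, starting from site $0$, thus tends to one as $g\to0$. By continuity in $p$ at each fixed $g$, the same holds for sufficiently narrow normalized wave packets.

An approximation that conserves $N_{\mathcal A}$ and has $\|W-1\|\to0$ predicts an ancilla probability tending to zero. Its assumed error at $t_g$ would be $O(g^{r_0+1}t_g)=O(g)$, which is a contradiction. ∎
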